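# THERMODYNAMICS OF PINNED AND COUPLED VORTEX LINES IN LAYERED SUPERCONDUCTORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The specific heat of free overdamped vortex lines is known to grow like $\sqrt T$. We prove that this law survives, with the same coefficient, in arbitrary analytic pinning and coupling potentials of bounded curvature, with the Magnus force included. The potentials may be random, non-convex and arbitrarily deep. Above a pinning temperature $T_p$ they change the entropy by at most a constant per pinning length, apart from a boundary term. In thick films the mean absolute change of the specific heat between $T$ and $2T$ is of relative order $\sqrt{T_p/T}$ at most. We also give bounds at each temperature, and show that neither the threshold nor the average can be removed.

## I. INTRODUCTION

A transverse magnetic field enters a layered superconductor as stacks of pancake vortices, which move like elastic strings subject to friction, inertia and the Magnus force [1]. The specific heat of harmonic vortex lattices was computed by Bulaevskii and Maley [2], Blatter and Ivlev [3], and Fetter and Patel [4]. Iengo and Scrucca [5] solved a single harmonic line crossing a finite number of layers. In the overdamped case they found $C\sim\sqrt T$ over a wide range of temperatures, for any ratio of Magnus force to friction. They neglected interactions, and mentioned pinning only in the form of one harmonic well.

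Nonlinear potentials have since been treated approximately. Cuccoli et al. [6] applied a self-consistent harmonic approximation to dissipative chains. Schehr, Giamarchi and Le Doussal [7] studied weak Gaussian disorder with the replica variational method. Convergent expansions for anharmonic quantum crystals, such as that of Ref. [8], concern the regime of a unique Gibbs state and have no friction. We know of no controlled result for the specific heat of a dissipative line in a deep landscape with many valleys.

The central point of this paper is that the depth of the landscape does not matter for the $\sqrt T$ law. Only its curvature does. Friction makes every non-zero Matsubara mode perturbative above a temperature set by the curvature. The remaining static problem is not perturbative, but its entropy can be bounded without solving it. Sections II and III carry out these two steps. Section IV discusses the result, and Section V its dependence on the Magnus force.

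We consider $M$ distinguishable lines with free ends, crossing $N\ge2$ layers. We set $\hbar$, $k_B$ and the inter-layer distance $d$ equal to one, so the thickness is $L=N$. The pancake $v$ lies in layer $l_v$ and has position $q_v\in\mathbb R^2$. The equation of motion is

$$\mu\ddot q+\eta\dot q+\delta J\dot q+Kq=-\nabla U(q), \tag{1}$$

where $J$ is the rotation by $\pi/2$, and $q\cdot Kq=\epsilon\sum|q_v-q_{v'}|^2$ is summed over consecutive pancakes of each line. We take $\mu,\eta,\epsilon>0$ and write $\eta+i\delta=\eta_ee^{i\phi}$, with $|\phi|<\pi/2$.

Friction is quantized as in Caldeira and Leggett [9]. Let $\beta=1/T$, $\omega=2\pi T$, and $q(t)=\sum_n\hat q_ne^{2\pi int}$, where $\beta t$ is the imaginary time. The Euclidean action is

$$\frac\beta2\sum_n\hat q_{-n}\cdot G_n^{-1}\hat q_n+\beta\int_0^1U(q(t))\,dt,\qquad G_n^{-1}=\mu n^2\omega^2+\eta|n|\omega+\delta n\omega J+K. \tag{2}$$

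For $U=0$ this is the model of Ref. [5], whose quantities will carry the subscript $f$.

The potential is $U=\sum_\alpha u_\alpha(q_\alpha)$. Each argument $q_\alpha$ is either a position $q_v$ or a difference $q_v-q_{v'}$ of two pancakes in the same or adjacent layers. This covers pinning, bonds between lines and anharmonic corrections to the elasticity. The $u_\alpha$ are real and periodic, with a square cell of area $A$ representing the film. We assume that, for some length $\xi$, all partial derivatives of order $r\geq1$ obey

$$|\partial^ru_\alpha|\le k_\alpha\,(r-1)!\;\xi^{2-r},\qquad \sum_{\alpha\ni v}k_\alpha\le k\quad\text{for every }v. \tag{3}$$

The first condition holds, with suitable constants, for any function that is analytic and bounded in a strip. Define

$$\ell=\sqrt{\frac\epsilon k},\qquad T_p=\frac k{\eta_e},\qquad \mathcal N_o=M\Big(1+\frac L\ell\Big),\qquad \mathcal N=\mathcal N_o+M\ln\Big(1+\frac{kLA}T\Big). \tag{4}$$

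Thus $\mathcal N_o$ counts pinning lengths. The logarithm is a boundary term, due to the position of each line in the film.

Let $S=\partial_T(T\ln Z)$ and $C=T\partial_TS$. Our result is the following.

*There are constants $c_\star$ and $c$, depending only on $\phi$, such that for $\ell^2\ge c_\star$, $T\ge c_\star T_p$ and every potential obeying (3),*

$$|S-S_f|\le c\,\mathcal N, \tag{5}$$

$$-c\,\mathcal N_o\le C-C_f\le c\,\mathcal N^2, \tag{6}$$

$$\int_T^{2T}|C-C_f|\,\frac{dT'}{T'}\le c\,\mathcal N. \tag{7}$$

In the square root regime $C_f$ is of order $M(L/\ell)\sqrt{T/T_p}$, which is much larger than $\mathcal N$ in a thick film at $T\gg T_p$. The constants do not depend on $\xi$, so the pinning energy $k\xi^2$ may be arbitrarily large compared with $T$. No average over disorder is taken.

Below, $c$ and the constants implied by $O(\cdot)$ depend only on $\phi$ and may change from line to line.

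## II. PARTITION FUNCTION

We first reduce $Z$ exactly to a classical integral over the time average of the path. This is the usual starting point of effective potential methods [6,10].

### A. Zero-mode

Write $q(t)=x+\tilde q(t)$, with $x=\hat q_0$. The variable $x$ ranges over a fundamental domain $\mathcal F$ for the translations of single lines by periods of the cell. The quadratic action does not couple $x$ to $\tilde q$, so

$$\frac Z{Z_f}=\frac{\mathcal Z}{\mathcal Z_f},\qquad \mathcal Z=\int_{\mathcal F}e^{-\Phi}dx,\qquad \Phi=\beta\Big(\frac12x\cdot Kx+w(x,T)\Big). \tag{8}$$

Here $\mathcal Z_f=[A(2\pi T/\epsilon)^{N-1}]^M$, and

$$e^{-\beta w}=\mathbb E\exp\Big[-\beta\int_0^1U(x+\tilde q(t))\,dt\Big]. \tag{9}$$

The Gaussian average $\mathbb E$ has covariance $D(t)=T\sum_{n\ne0}G_ne^{2\pi int}$, which is complex when $\delta\neq0$.

### B. Non-zero modes

To control temperature derivatives we allow complex $T$ with $|\arg T|\le\theta$, and put

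$$\theta=\frac\pi4-\frac{|\phi|}2,\qquad \psi=\max(|\phi|,\theta),\qquad \nu=\eta_e|\omega|\sin\theta .$$

Let $K_j$, $j=0,\dots,N-1$, be the eigenvalues of $K$ for one line, and let $g(s)=N^{-1}\sum_j(K_j+s)^{-1}$. For a $2\times2$ block, $|\cdot|$ denotes the sum of the moduli of its entries. We need three properties of $D$.

*Phase.* The matrix $TG_n$ is normal, with eigenvalues

$$\big(4\pi^2\mu n^2T+2\pi|n|\eta_ee^{\pm i\phi}+K_j/T\big)^{-1}.$$

They lie in the sector $|\arg z|\le\psi$, and so does the numerical range. Hence the covariance $Q$ of finitely many real linear combinations of the $\tilde q_v(t)$ satisfies

$$\pm\,\mathrm{Im}\,Q\le\tan\psi\;\mathrm{Re}\,Q. \tag{10}$$

As shown in Appendix A, this implies, for $m$ functions of one planar variable each,

$$\Big|\mathbb E\prod_{a=1}^mf_a\Big|\le(\cos\psi)^{-m}\prod_{a=1}^m\sup|f_a|. \tag{11}$$

The expansion of (9) in powers of $U$ therefore converges for any strength of $U$, uniformly in a cut-off on the Matsubara modes. It defines the path integral and is analytic in $T$.

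*Range.* Diagonalizing $J$, we have $G_n=\int_0^\infty e^{-rz}e^{-rK}dr$, where $z=\mu n^2\omega^2+|n|\omega\eta_ee^{\pm i\phi}$ and $\mathrm{Re}\,z\ge|n|\nu$. The entries of $e^{-rK}$ are non-negative, so

$$|(G_n)_{vv'}|\le c\int_0^\infty e^{-|n|\nu r}(e^{-rK})_{vv'}\,dr=c\,(K+|n|\nu)^{-1}_{vv'}. \tag{12}$$

Parseval's identity and Minkowski's inequality then give

$$|\beta|\Big(\int_0^1|D_{vv'}|^2dt\Big)^{1/2}\le c\int_0^\infty\frac{(e^{-rK})_{vv'}}{\sqrt{e^{2\nu r}-1}}\,dr .$$

Let $\gamma$ be any number such that

$$0\le\gamma\le1,\qquad \kappa\equiv4\epsilon\sinh^2\frac\gamma2\le\frac\nu2. \tag{13}$$

The random walk bound (B2) yields

$$|\beta|\sum_{v'}e^{\gamma|l_v-l_{v'}|}\int_0^1|D_{vv'}|\,dt\le c\int_0^\infty\frac{e^{\nu r/2}\,dr}{\sqrt{e^{2\nu r}-1}}\le\frac c\nu. \tag{14}$$

Squaring (12) instead, and using $\sum_{n\ge1}(K_j+n\nu)^{-2}\le2/[\nu(K_j+\nu)]$, we get

$$|\beta|^2\sum_{v'}\int_0^1|D_{vv'}|^2dt\le\frac{c\,g(\nu)}\nu. \tag{15}$$

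*Equal times.* At $t=0$ the terms $n$ and $-n$ combine, so that $D_{vv'}(0)$ is a number $\sigma_{vv'}$ times the unit matrix. It is large for small $\mu$, but its temperature derivative is not:

$$|\partial_T\sigma_{vv'}|\le c\,g(\nu). \tag{16}$$

To see this, let $f(y)=y/(\mu y^2+\eta_ee^{\pm i\phi}y+K_j)$. Each mode and each sign contributes $\sum_{n\ge1}f'(n\omega)$ to the derivative, with a weight of modulus at most $2/N$. Put $R(s)=\mu s^2+\eta_es+K_j$. On the ray through $\omega$ the denominator of $f$ has modulus at least $R(|y|)\cos\psi$, so $|f''|\le cR'/R^2$. Since $f(\infty)=0$, comparison of the sum with the integral gives

$$\Big|\sum_{n\ge1}f'(n\omega)\Big|\le\Big|\frac{f(\omega)}\omega\Big|+c\int_{|\omega|}^\infty\frac{R'}{R^2}\,ds\le\frac c{K_j+\nu}.$$

Summing over $j$ proves (16).

### C. Effective potential

Expand $\beta w=\sum_{m\geq1}W_m$ in cumulants. The tree formula [11], recalled in Appendix A, gives

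$$W_m=-\frac{(-\beta)^m}{m!}\sum_{\alpha_1\dots\alpha_m}\int_{[0,1]^m}\!dt\;\sum_{\mathcal T}\int ds\;\mathbb E_s\prod_{ab\in\mathcal T}(\nabla_a\cdot Q_{ab}\nabla_b)\prod_{a=1}^mu_{\alpha_a}. \tag{17}$$

Here $Q_{ab}$ is the covariance of $\tilde q_{\alpha_a}(t_a)$ and $\tilde q_{\alpha_b}(t_b)$. The interpolated average $\mathbb E_s$ also obeys (11).

*Convergence.* For $m\ge2$, consider a tree whose vertices have degrees $r_a$, so that $\sum r_a=2m-2$. By (3) and (11), its integrand is at most

$$c^m\xi^2\prod_ak_{\alpha_a}(r_a-1)!\prod_{ab\in\mathcal T}|Q_{ab}|. \tag{18}$$

By Cayley's formula there are $(m-2)!/\prod(r_a-1)!$ trees with these degrees. There are fewer than $4^m$ degree sequences. The sum over trees thus cancels all factorials, including $1/m!$, at the cost of a factor $4^m$.

Assign to each term $\alpha$ the lowest layer $l_\alpha$ that it involves. Equations (3) and (14) give

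$$|\beta|\sum_{\alpha_b}k_{\alpha_b}e^{\gamma|l_{\alpha_a}-l_{\alpha_b}|}\int_0^1|Q_{ab}|\,dt_b\le\frac{ck}\nu. \tag{19}$$

Summing from the leaves towards a root, and using $\sum_\alpha k_\alpha\le kMN$, we find

$$|W_m|\le c^m|\beta|k\xi^2MN(k/\nu)^{m-1}.$$

The series converges when $k/\nu$ is below a constant, whatever the value of $\xi$. Its exponential $\exp(-\sum W_m)$ then equals (9), because the two have the same Taylor series in the strength of $U$. Derivatives in $x$ of any fixed order are bounded in the same way.

For real $T$ we have $\overline{D(t)}=D(-t)$, and the substitution $t_a\to-t_a$ shows that $w$ is real.

*Curvature.* For a matrix $H$ indexed by the coordinates, let $\|H\|_\gamma$ be the largest absolute row sum with weights $e^{\gamma|l_v-l_{v'}|}$. For symmetric $H$ it bounds the operator norm. A double prime will denote the Hessian in $x$.

Two derivatives in $x$, summed over the vertices on which they act, multiply (18) by at most $(2m)^2/\xi^2$. Take as root the vertex hit by the derivative that labels the row $v$. The sum over the root is then restricted to $\alpha\ni v$ and gives $k$ instead of $kMN$. The weight is absorbed in (19) by the triangle inequality. Hence

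$$\|W_m''\|_\gamma\le c^m|\beta|k\,(k/\nu)^{m-1}. \tag{20}$$

For $m=1$ this follows directly from (3) and (11).

*Size.* The bound obtained above on $W_m$ itself contains the depth $k\xi^2$. We now remove it, using the absence of a zero-mode in $D$.

For $m\geq2$, choose in each tree a leaf $a$, attached to a vertex $p$. In the covariance of $\mathbb E_s$, multiply all blocks joining $a$ to the other vertices by a parameter $\lambda\in[0,1]$. This preserves (10). At $\lambda=0$ the average factorizes and no longer depends on $t_a$. The term then vanishes, because $\int_0^1Q_{ap}\,dt_a=0$.

The original term is therefore the integral over $\lambda$ of its derivative, which inserts $\sum_{b\ne a}s_{ab}\nabla_a\cdot Q_{ab}\nabla_b$. The two extra derivatives cost at most $2m/\xi^2$ after summation over $b$. By $2|Q_{ap}||Q_{ab}|\le|Q_{ap}|^2+|Q_{ab}|^2$ and (15), the leaf contributes

$$|\beta|\sum_{\alpha_a}k_{\alpha_a}\int_0^1|Q_{ap}||Q_{ab}|\,dt_a\le c\,|T|\,g(\nu)\,\frac k\nu .$$

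The remaining tree is summed as before, and we obtain

$$|W_m|\le c^m\,MNk\,g(\nu)\,(k/\nu)^{m-1},\qquad m\ge2. \tag{21}$$

The first term, $TW_1=\sum_\alpha\mathbb E\,u_\alpha(x_\alpha+\tilde q_\alpha)$, is not small. It depends on $T$ only through $\sigma$, however, and the derivative with respect to a variance is half the Laplacian. So (3), (11) and (16) give

$$|\partial_T(TW_1)|\le c\,MNk\,g(\nu). \tag{22}$$

By (B1), $MNk\,g(\nu)\le\mathcal N_o$ for $\nu\geq k$. Apply Cauchy's estimate to (20)–(22) on the disc of radius $\frac12T\sin\theta$ around a real $T$. Uniformly in $x$,

$$\|w''\|_\gamma+\|T\partial_Tw''\|_\gamma\le c_1k,\qquad |\partial_Tw|+|T\partial_T^2w|\le c\,\mathcal N_o. \tag{23}$$

The constant $c_1\geq1$ does not depend on $\gamma$. We now fix $\gamma$ by

$$\kappa=2c_1k .$$

Since $\gamma\le\sqrt{\kappa/\epsilon}$, both (13) and the convergence condition hold on the whole disc when $\ell^2\ge c_\star$ and $T\ge c_\star T_p$, with $c_\star$ large enough.

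## III. SPECIFIC HEAT

From now on $T$ is real, and $\langle\cdot\rangle$ is the average with the positive density $\rho=e^{-\Phi}/\mathcal Z$. Integration by parts produces no boundary terms, since $\rho$ is periodic under translations of a line and has Gaussian decay in the other directions.

### A. General expression

Let $\Theta=\beta\partial_\beta\Phi=\Phi-\partial_Tw$. Differentiating (8) and using (23), we find

$$S-S_f=-\langle\ln\rho\rangle-\ln\mathcal Z_f-MN+O(\mathcal N_o), \tag{24}$$

$$C-C_f=\mathrm{Var}\,\Theta-MN+O(\mathcal N_o). \tag{25}$$

Both expressions contain terms of order $MN$, which must be shown to cancel.

Put $P=\beta(K+\kappa)$, acting on all $2MN$ coordinates. By (23), both $\Phi''$ and $\Theta''$ lie between $P-2\beta\kappa$ and $P$. By (B1), $\beta\kappa\,\mathrm{tr}P^{-1}\le c\,\mathcal N_o$. Hence, at every $x$,

$$\mathrm{tr}\,P^{-1}\Phi''=2MN+O(\mathcal N_o),\qquad \mathrm{tr}\,P^{-1}\Theta''=2MN+O(\mathcal N_o). \tag{26}$$

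The cancellation is made explicit by the function

$$\Delta(x)=-\ln\rho-\frac12\nabla\Phi\cdot P^{-1}\nabla\Phi-\ln\mathcal Z_f, \tag{27}$$

which would be constant for a Gaussian with $\Phi''=P$. Using $\langle\nabla\Phi\,\nabla\Phi^T\rangle=\langle\Phi''\rangle$, Eqs. (24) and (26) give

$$S-S_f=\langle\Delta\rangle+O(\mathcal N_o). \tag{28}$$

For the specific heat, let $V=\frac12P^{-1}\nabla\Phi$ and $Y=V\cdot\nabla\Phi-\nabla\cdot V$. Integration by parts gives $\langle Yf\rangle=\langle V\cdot\nabla f\rangle$. Thus $\langle Y\rangle=0$ and

$$2\langle Y\Theta\rangle=\langle\mathrm{tr}\,P^{-1}\Theta''\rangle,\qquad \langle Y^2\rangle=\langle V\cdot\Phi''V\rangle+\frac14\langle\mathrm{tr}\,(P^{-1}\Phi'')^2\rangle. \tag{29}$$

Each of the last two terms equals $MN/2+O(\mathcal N_o)$. The first differs from $\langle V\cdot PV\rangle=\frac14\langle\mathrm{tr}\,P^{-1}\Phi''\rangle$ by at most $2\beta\kappa\langle|V|^2\rangle\le\frac12\beta\kappa\,\mathrm{tr}P^{-1}$. For the second, every eigenvalue $z$ of $P^{-1}\Phi''$ lies in $[-1,1]$, so $2z-1\le z^2\le1$ and (26) applies. Therefore

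$$\mathrm{Var}\,\Theta=\mathrm{Var}(\Theta-Y)+2\langle Y\Theta\rangle-\langle Y^2\rangle=\mathrm{Var}(\Theta-Y)+MN+O(\mathcal N_o).$$

Up to a constant, $\Theta-Y=\Delta-\partial_Tw+\frac12\mathrm{tr}\,P^{-1}\Phi''$. We conclude that

$$C-C_f=\mathrm{Var}(\Delta+\Delta_1)+O(\mathcal N_o),\qquad \sup|\Delta_1|\le c\,\mathcal N_o. \tag{30}$$

This already proves the lower bound in (6).

### B. Static line

It remains to control $\Delta$. We show that

$$\Delta(x)\ge-c\,\mathcal N\quad\text{for all }x,\qquad\qquad \langle e^\Delta\rangle\le e^{c\,\mathcal N_o}. \tag{31}$$

*Lower bound.* Fix $x$ and let $x_o=x-P^{-1}\nabla\Phi(x)$. Since $\Phi''\le P$ everywhere,

$$\Phi(x_o+z)\le\Phi(x)-\frac12\nabla\Phi(x)\cdot P^{-1}\nabla\Phi(x)+\frac12z\cdot Pz .$$

Integrate $\rho(x_o+z)$ over those $z$ for which the center of mass of each line lies in the cell centered at the origin. This is a fundamental domain, so the integral is one. In normal modes we obtain

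$$e^{\Delta(x)}\ge\Big[\frac1A\int_{\rm cell}e^{-\beta\kappa N|z|^2/2}d^2z\;\prod_{j=1}^{N-1}\frac{K_j}{K_j+\kappa}\Big]^M .$$

The first factor is at least $1/[c(1+\beta\kappa NA)]$, and (B1) bounds the product. This gives the first half of (31).

*Exponential moment.* By definition,

$$\langle e^\Delta\rangle=\frac1{\mathcal Z_f}\int_{\mathcal F}\exp\Big(-\frac12\nabla\Phi\cdot P^{-1}\nabla\Phi\Big)dx. \tag{32}$$

We take the forces as integration variables, in the spirit of Nicolai's map [12]. The full map $x\mapsto\nabla\Phi$ need not be injective, since there may be many equilibria. A line can nevertheless be rebuilt from its first pancake and the forces on the first $N-1$ layers.

Choose $\mathcal F$ so that the pancakes of layer 1 lie in the cell, and hold them fixed. Let $y$ collect the coordinates of layers $2,\dots,N$, and let $F$ collect the components of $\nabla\Phi$ in layers $1,\dots,N-1$. Then

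$$F=\beta\,[\mathcal Ly+\nabla w]+\text{const},$$

where $\nabla w$ is restricted to the same layers as $F$. The block $\mathcal L$ of $K$ is triangular, with $-\epsilon$ on its diagonal. For each line and component,

$$(\mathcal L^{-1})_{ll'}=-\frac{\max(l-l',0)}\epsilon .$$

The Jacobian matrix of $F$ is $\beta\mathcal L(1+X)$, where $X$ is $\mathcal L^{-1}$ times a block of $w''$.

Conjugate all these matrices with the weights $e^{-\gamma l}$. By (B3), $\mathcal L^{-1}$ then has absolute row sums at most $1/\kappa$ and entries at most $1/\sqrt{\epsilon\kappa}$. By (23), the block of $w''$ has absolute row and column sums at most $\kappa/2$. So the conjugated $X$ has row sums at most $\frac12$ and entries at most $\frac12\sqrt{\kappa/\epsilon}$.

It follows that $y\mapsto\mathcal L^{-1}\nabla w$ is a contraction in the weighted maximum norm, and hence that $y\mapsto F$ is a diffeomorphism. It also follows that

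$$|\ln\det(1+X)|\le\sum_{r\ge1}|\mathrm{tr}X^r|\le2MN\sum_{r\geq1}2^{-r}\sqrt{\kappa/\epsilon}\le c\,\mathcal N_o. \tag{33}$$

Let $\bar P$ be $P$ with the last layer deleted. Restricting the supremum in $f\cdot P^{-1}f=\sup_z(2f\cdot z-z\cdot Pz)$ gives $\nabla\Phi\cdot P^{-1}\nabla\Phi\ge F\cdot\bar P^{-1}F$. Changing variables in (32), and using (33) and (B4),

$$\langle e^\Delta\rangle\le\frac{A^M}{\mathcal Z_f}\,\frac{\det(2\pi\bar P)^{1/2}}{(\beta\epsilon)^{2M(N-1)}}\,e^{c\,\mathcal N_o}\le e^{\gamma MN+c\,\mathcal N_o}.$$

Since $\gamma\le\sqrt{\kappa/\epsilon}\le c/\ell$, this is the second half of (31).

*Conclusion.* By (31), $\Delta$ is at least $-c\,\mathcal N$, and it exceeds $c\,\mathcal N_o+s$ with probability at most $e^{-s}$. Hence $\langle\Delta^2\rangle\le c\,\mathcal N^2$. Equation (28) now gives (5), and (30) gives the upper bound in (6).

The lower bound in (6) implies $|C-C_f|\le C-C_f+2c\,\mathcal N_o$. Integrate this with $dT'/T'$ from $T$ to $2T$. The integral of $C-C_f$ is a difference of two values of $S-S_f$, each bounded by (5). This gives (7) and completes the proof.

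### C. Behavior in various regimes

Equations (5)–(7) hold for any mass. We specialize to the overdamped case, $I=\sqrt{\epsilon\mu}/\eta_e\le\frac18$, and introduce

$$T_o=\frac\pi2\frac\epsilon{\eta_eL^2},\qquad T_d=\frac\epsilon{\eta_e}.$$

#### 1. Square root regime: $T_o,\,T_p\ll T\ll T_d$

The exact result of Ref. [5] can be written as

$$\frac{C_f}M=2\,\mathrm{Re}\sum_{j=0}^{N-1}\sum_\pm\chi\Big(\frac{z_j^\pm}\omega\Big)-1,\qquad \chi(z)=z^2\frac{d^2\ln\Gamma}{dz^2}-z-\frac12. \tag{34}$$

Here $z_j^\pm$ are the roots of $\mu z^2-\eta_ee^{i\phi}z+K_j=0$, which have non-negative real parts.

We need its asymptotics with an error bound, and use (B5). Each large root contributes $O(\mu T/\eta_e)=O(T/T_d)$. Each small root is

$$z_j^-/\omega=e^{-i\phi}\,j^2\,(T_o/T)\,[1+O(j^2/N^2)],$$

where the real part of the bracket is bounded below by a positive constant. Dropping the bracket costs $O(T/T_d)$ per mode. Extending the sum to infinity costs $O(NT/T_d)$, and replacing it by an integral costs $O(1)$. Thus

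$$\frac{C_f}M=2C_\phi\sqrt{\frac T{T_o}}+O\Big(1+\frac{LT}{T_d}\Big),\qquad C_\phi=\mathrm{Re}\int_0^\infty\chi(e^{-i\phi}y^2)\,dy. \tag{35}$$

Combining (7) and (35), we obtain the law for pinned and coupled lines:

$$\int_T^{2T}\Big|\frac{C(T')}{2MC_\phi\sqrt{T'/T_o}}-1\Big|\frac{dT'}{T'}\le c\,\varepsilon, \tag{36}$$

$$\varepsilon=\sqrt{\frac{T_p}T}+\sqrt{\frac T{T_d}}+\sqrt{\frac{T_o}T}\,\Big[1+\ln\Big(1+\frac{kLA}T\Big)\Big].$$

The last term vanishes as $L\to\infty$. By (6), $C$ is never below the square root law by more than a fraction $c\,\varepsilon$. By (36), it is within a fraction $\sqrt\varepsilon$ of that law throughout $[T,2T]$, except on a set of logarithmic measure at most $c\sqrt\varepsilon$.

If no term of $U$ couples different lines, we may apply (6) to each line separately. There are then no exceptional temperatures as long as $\sqrt{T/T_o}\gg(\mathcal N/M)^2$.

#### 2. Wide wells: $\xi\to\infty$

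An example shows why the result has this form. Take $M=1$, $\delta=0$ and $1\ll\ell\ll L$. In every layer put

$$u(\xi\vartheta_1,\xi\vartheta_2)=\frac{k_o\xi^2}2(2+\cos\vartheta_1)(\sin^2\vartheta_1+2-2\cos\vartheta_2)+u_o\cos\vartheta_1 .$$

For large $\xi$ this obeys (3), with $k$ a fixed multiple of $k_o$. It has two isotropic wells per cell, of curvatures $k_o$ and $3k_o$. The path measure is positive, and Laplace's method at fixed $N$ and $T$ gives

$$Z\to e^{\beta Nu_o}Z_{k_o}+e^{-\beta Nu_o}Z_{3k_o}, \tag{37}$$

where $Z_{k'}$ belongs to the harmonic line with $K_j$ replaced by $K_j+k'$. A bound on $C$ over an interval is a convexity property of $\ln Z$, so it would pass to this limit.

If $u_o$ is large, the first well dominates. Its specific heat is the sum in (34) with the shifted spectrum, and by (B5) it is at most $c\,\eta TN g(k_o)$. For $T_o\ll T\ll T_p$ this is smaller than $C_f$ by a factor of order $\sqrt{T/T_p}$. A threshold of order $T_p$ is therefore necessary.

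Now take $T\gg T_p$, and tune $u_o$ so that the two terms of (37) are equal. Then

$$C=\frac12(C_{k_o}+C_{3k_o})+\frac14(S_{k_o}-S_{3k_o})^2 .$$

The zero-mode contributes to the entropy difference the amount

$$\sum_j\ln\frac{K_j+3k_o}{K_j+k_o}\simeq(\sqrt3-1)\,L\sqrt{k_o/\epsilon}.$$

The other modes contribute less by a factor $O(\sqrt{T_p/T})$, by (16) applied to the shifted spectrum. So $C$ has a peak of height of order $(L/\ell)^2$, which is the bulk term allowed by (6). In a thick film this is far larger than $C_f$. No bound $C\le\text{const}\cdot C_f$ can hold at every temperature, and the average in (7) is needed.

## IV. DISCUSSION

In ordinary units, with $k$ the curvature per unit length of line,

$$T_p=\frac\hbar{k_B}\frac k{\eta_e}=T_d\Big(\frac d\ell\Big)^2,\qquad T_d=\frac\hbar{k_B}\frac\epsilon{\eta_ed^2}.$$

Let $B/\Phi_o$ be the areal density of lines. In the sense of (36), the specific heat per unit volume is

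$$c_v\simeq2C_\phi\sqrt{\frac2\pi}\;\frac B{\Phi_o}\,\frac{k_B^{3/2}}{\hbar^{1/2}}\sqrt{\frac{\eta_e}\epsilon}\,\sqrt T. \tag{38}$$

No parameter of the potential appears. The coefficient agrees with the reduced formula of Ref. [5]. The dimensional formula in its arXiv version has $\sqrt{8/\pi}$ in place of $\sqrt{2/\pi}$, and is too large by a factor of two.

The YBCO values of Ref. [5] are $d\simeq12$ Å, $\eta\simeq3.0\times10^{-6}$ erg s/cm³ and $\epsilon\simeq3.4\times10^{-7}$ erg/cm. For $\delta=0$ they give $T_d\simeq60$ K. Then $T_p\simeq0.6$ K for $\ell=10d$, and $T_p\simeq6$ mK for $\ell=100d$. These figures only indicate the scales, since we have not optimized $c_\star$ or $c$.

The calculations of Refs. [2–5] are harmonic, whereas here the lines may occupy any number of competing valleys. The price is an entropy of at most a constant per pinning length. This also limits any transition among valleys above $c_\star T_p$: by (5), its entropy jump is at most $c\,k_B/\ell$ per unit length of line.

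The term $TW_1$ is the Gaussian-smeared potential that underlies the methods of Refs. [6,10]. Equation (21) bounds the error made in $\ln Z$ by keeping only this term, uniformly in the mass and the depth. In thick films the bound is $cM(L/\ell)(T_p/T)^{3/2}$. The $T^3$ law of Ref. [7] concerns frictionless media of dimension two and three below their pinning temperature, a regime about which we make no claim.

Two limitations should be stated. First, $k$ is a maximal curvature. For weak random pinning one expects the longer Larkin length to replace $\ell$, and we have not proved this. Second, condition (3) is uniform in $M$ for a fixed network of bonds between lines. In a liquid where any two lines can meet, $k$ grows with $M$, and our bounds say nothing about its thermodynamic limit.

## V. EFFECT OF THE MAGNUS FORCE

The Magnus force was kept throughout. Although it makes the weight of paths complex, by (11) this costs only a fixed factor per vertex of the expansion. The resulting $w$ is real, so the static problem has a positive weight.

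Its effect on the coefficient can be found in closed form. The bound (B5) allows us to rotate the contour in (35) by $y\to e^{i\phi/2}y$. Together with (B7), this gives

$$C_\phi=\frac3{16}\,\zeta\Big(\frac32\Big)\cos\frac\phi2. \tag{39}$$

This reproduces the numerical values $0.490$ and $0.346$ found in Ref. [5] for $\phi=0$ and $\phi=\pi/2$. Friction and Magnus force enter (38) only through $\sqrt{(\eta+\eta_e)/2}$.

The constants in (5)–(7) are finite for every Hall angle below $\pi/2$. Our estimates for them diverge as $|\phi|\to\pi/2$, so the strictly frictionless line is not covered.

## APPENDIX A: COMPLEX GAUSSIAN INTEGRALS

Let $Q$ be a complex symmetric $2m\times2m$ matrix obeying (10). Diagonalizing its real and imaginary parts together gives $Q=O\,\mathrm{diag}(1+i\tau_r)\,O^T$. Here $O$ is a real matrix with at most $2m$ columns, and $|\tau_r|\le\tan\psi$. The Gaussian of covariance $Q$ is the image under $O$ of a product of one-dimensional Gaussians, for each of which

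$$\int\Big|\frac{e^{-y^2/2(1+i\tau)}}{\sqrt{2\pi(1+i\tau)}}\Big|\,dy=(1+\tau^2)^{1/4}\le(\cos\psi)^{-1/2}.$$

This proves (11). Bounds of this kind are familiar in constructive field theory [13].

The tree formula [11] states that the joint cumulant of functions $f_a$ of Gaussian variables with covariance blocks $Q_{ab}$ is

$$\sum_{\mathcal T}\int_{[0,1]^{m-1}}ds\;\mathbb E_s\prod_{ab\in\mathcal T}(\nabla_a\cdot Q_{ab}\nabla_b)\prod_{a=1}^mf_a .$$

The sum is over trees on $\{1,\dots,m\}$, with one parameter for each edge. The average $\mathbb E_s$ has covariance blocks $s_{ab}Q_{ab}$, where $s_{aa}=1$ and $s_{ab}$ is the smallest parameter on the path from $a$ to $b$.

This covariance is a convex combination of block-diagonal parts of $Q$, so it obeys (10). For plane waves both sides of the formula are entire in $Q$, so it holds for complex $Q$. It extends to the $u_\alpha$ through their Fourier series.

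## APPENDIX B: LATTICE SUMS AND $\Gamma$-FUNCTIONS

The eigenvalues of $K$ are $K_j=4\epsilon\sin^2(\pi j/2N)\ge4\epsilon j^2/N^2$. The normalized eigenvectors have components of modulus at most $\sqrt{2/N}$. Comparison with integrals gives

$$g(s)\le\frac1{Ns}+\frac\pi{4\sqrt{\epsilon s}},\qquad \sum_{j=1}^{N-1}\ln\Big(1+\frac s{K_j}\Big)\le\frac\pi2N\sqrt{\frac s\epsilon}. \tag{B1}$$

The kernel $e^{-rK}$ describes a random walk on the integers, with rate $\epsilon$ in each direction, folded onto the $N$ layers. Folding does not increase distances. The unfolded displacement $n$ gives $e^{\gamma n}$ the mean $e^{2\epsilon r(\cosh\gamma-1)}=e^{\kappa r}$. Hence

$$\sum_{v'}(e^{-rK})_{vv'}\,e^{\gamma|l_v-l_{v'}|}\le2e^{\kappa r}. \tag{B2}$$

From $\kappa=4\epsilon\sinh^2(\gamma/2)$ we also have

$$\sum_{n\ge1}ne^{-\gamma n}=\frac\epsilon\kappa,\qquad ne^{-\gamma n}\le\frac1{e^\gamma-1}\le\sqrt{\frac\epsilon\kappa}. \tag{B3}$$

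For one line and one component, the leading minors of $(K+\kappa)/\epsilon$ of order less than $N$ obey $a_{n+1}=2a_n\cosh\gamma-a_{n-1}$, with $a_0=1$ and $a_1=2\cosh\gamma-1$. Therefore

$$a_{N-1}=\frac{\cosh[(N-\frac12)\gamma]}{\cosh(\gamma/2)}\le e^{(N-1)\gamma}. \tag{B4}$$

The function $\chi$ is regular at the origin. By Stirling's series,

$$|\chi(z)|\le\frac c{1+|z|},\qquad |\chi'(z)|\le\frac c{(1+|z|)^2}\qquad(\mathrm{Re}\,z\ge0). \tag{B5}$$

Differentiating Binet's second formula for $\ln\Gamma$ twice gives, for $z>0$,

$$\chi(z)=4\int_0^\infty\frac{s\,ds}{(1+s^2)^2}\;\frac z{e^{2\pi zs}-1}. \tag{B6}$$

Integrating first over $y$ then yields

$$\int_0^\infty\chi(y^2)\,dy=\frac{\sqrt\pi\,\zeta(3/2)}{(2\pi)^{3/2}}\int_0^\infty\frac{s^{-1/2}\,ds}{(1+s^2)^2}=\frac3{16}\,\zeta\Big(\frac32\Big). \tag{B7}$$
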